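\documentclass[11pt,final]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\rA}{\mathscr{A}}
\newcommand{\rL}{\mathscr{L}}
\newcommand{\rP}{\mathscr{P}}
\newcommand{\rX}{\mathscr{X}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the two-sided mixing estimate\\ for exclusion with reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salez proved that, on any finite network, the distance to equilibrium of the reversible exclusion process with reservoirs is controlled from above and from below by the survival probabilities of one killed random walk. We give a short, self-contained proof of this theorem, with the same constants. Both bounds come from one inequality: each Fourier coefficient of the law of the process is at most a product of survival probabilities. This inequality is checked by differentiating the product. No graphical construction, coupling or Trotter approximation is needed. The argument also gives an $L^2$ estimate that depends on the initial state.
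\end{abstract}

\tableofcontents

\section{Introduction}

In the symmetric exclusion process \cite{Spitzer,Liggett}, particles hop along the edges of a graph under the constraint that no vertex holds more than one of them. Attaching a reservoir to some of the vertices lets particles enter and leave the system. Salez \cite{Salez} determined how fast the resulting chain forgets its initial state, and the purpose of this note is to simplify the proof of his main theorem.

\subsection{Setup}

\paragraph{Networks.} A \emph{network} is a finite set $V$ equipped with \emph{conductances} $c(i,j)=c(j,i)\ge 0$ and \emph{external rates} $\kappa(i)\ge 0$. By convention, $c(i,i)=0$. One usually requires the network to be connected and $\kappa$ to be non-zero, which makes the dynamics irreducible. The proof does not use these two assumptions.

\paragraph{State space and generator.} A configuration is a vector $x\in\rX:=\{0,1\}^V$. Write $x^{i\leftrightarrow j}$ for $x$ with its entries at $i$ and $j$ interchanged, and $x^{i,b}$ for $x$ with its entry at $i$ set to $b$. Given a density $\rho\in(0,1)$, the \emph{exclusion process with reservoirs} has transition semi-group $\rP_t=e^{t\rL}$, where
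\begin{eqnarray*}
(\rL f)(x) & := & \sum_{\{i,j\}\subseteq V}c(i,j)\left[f(x^{i\leftrightarrow j})-f(x)\right]\\
& & +\ \sum_{i\in V}\kappa(i)\left[\rho f(x^{i,1})+(1-\rho)f(x^{i,0})-f(x)\right].
\end{eqnarray*}
Here and below, sums over $\{i,j\}$ run over unordered pairs of distinct vertices.

\paragraph{Convergence to equilibrium.} The equilibrium law $\pi$ makes the coordinates independent Bernoulli variables of mean $\rho$. For a probability measure $\mu$ on $\rX$, we write $\mu(f)$ for the mean of $f$ under $\mu$, and we compare $\mu$ to $\pi$ through
\begin{eqnarray*}
\|\mu-\pi\|_{\textsc{tv}}\ :=\ \frac12\sum_{x\in\rX}|\mu(x)-\pi(x)| & \textrm{ and } & \left\|\frac{\mu}{\pi}-1\right\|^2_{L^2_\pi}\ :=\ \sum_{x\in\rX}\pi(x)\left(\frac{\mu(x)}{\pi(x)}-1\right)^2.
\end{eqnarray*}

\paragraph{State of the art.} On the segment, cutoff was obtained by Gantert, Nestoridi and Schmid \cite{GNS} for one reservoir, and by Gon\c{c}alves, Jara, Marinho and Menezes \cite{GJMM} for two. Salez \cite{Salez} then treated all networks by means of Theorem \ref{th:main} below. His proof, in the January 2022 version, has four steps.
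\begin{enumerate}[(i)]
\item A graphical construction couples four processes, and exhibits the configuration at time $t$ as a sample from $\pi$ that has been overwritten on a random set.
\item A computation in the manner of Miller and Peres \cite{MP} bounds the $L^2_\pi$ distance in terms of the overlap of two independent copies of that set.
\item The set is shown to be negatively dependent, using Trotter's formula and a case analysis of creations, annihilations and exchanges.
\item The lower bound is deduced from a standard second-moment inequality.
\end{enumerate}
Tran \cite{Tran} builds on steps (ii) and (iii) to handle the segment with two unequal reservoirs. In the absence of reservoirs, cutoff was recently proved by Chen \cite{Chen} on tori, and by Hermon, Kozma and Salez \cite{HKS} under a heat-kernel condition. Both papers use harmonic analysis on slices of the hypercube, together with the strong Rayleigh property in the first case and the octopus inequality in the second. These works concern other models, and we know of no proof of Theorem \ref{th:main} besides the original one.

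\paragraph{Our contribution.} We work directly with the Fourier coefficients of the law of the process. Step (i) then disappears, step (ii) becomes Parseval's identity, and step (iii) becomes one application of the product rule. We keep the test function of \cite{Salez} for step (iv), and prove the required inequality on the spot. Sections \ref{sec:dom} and \ref{sec:app} contain the whole proof and rely on no cited result.

The tools are classical, and what we contribute is the shorter route through them. Bounding a distance to equilibrium by Parseval's identity goes back to Diaconis and Shahshahani \cite{DS}. Lemma \ref{lm:moments} is a form of the self-duality of exclusion \cite{Spitzer,Liggett}; with reservoirs, it is an instance of the orthogonal duality studied by Floreani, Redig and Sau \cite{FRS}. Lemma \ref{lm:prop} adapts to killed walks the product case of Liggett's comparison between exclusion and independent particles \cite[Proposition VIII.1.7]{Liggett}, and rests on the same positivity of a square. Lemma \ref{lm:LB} is the method of distinguishing statistics, see \cite{Wilson} and \cite[Section 7.3]{LP}.

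\subsection{Results}

Let $\Delta$ be the generator of a single walker that jumps at the rates $c$ and is killed at the rates $\kappa$:
\begin{eqnarray}
\label{def:Delta}
(\Delta a)_i & := & \sum_{j\in V}c(i,j)(a_j-a_i)-\kappa(i)a_i,\qquad a\in\dR^V.
\end{eqnarray}
The vector $\zz(t):=e^{t\Delta}{\bf 1}$ lists, for each starting vertex, the probability that this walker is still alive at time $t$. We denote by $\|\cdot\|$ the Euclidean norm on $\dR^V$. Finally, put $\rho_\star:=\min(\rho,1-\rho)$, and let $x_\star$ be the full configuration $\bf 1$ if $\rho\le 1/2$ and the empty configuration $\bf 0$ otherwise.

\begin{theorem}[Two-sided estimate, Salez \cite{Salez}]\label{th:main}
For every network, every $\rho\in(0,1)$ and every $t\ge 0$,
\begin{eqnarray}
\label{main:LB}
\left\|\rP_t(x_\star,\cdot)-\pi\right\|_{\textsc{tv}} & \ge & \frac{\|\zz(t)\|^2}{4+\|\zz(t)\|^2},\\
\label{main:UB}
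\max_{x\in\rX}\left\|\frac{\rP_t(x,\cdot)}{\pi}-1\right\|_{L^2_\pi} & \le & \sqrt{\exp\left(\frac{\|\zz(t)\|^2}{\rho_\star}\right)-1}.
\end{eqnarray}
\end{theorem}

From this theorem, Salez derives the spectral gap of the process, bounds on its mixing time and mixing window, and the equivalence between cutoff and the product condition. We do not repeat those deductions.

\paragraph{Initial state.} The proof below keeps track of the starting configuration at no extra cost. In the next statement, $|x-\rho|$ is the vector with entries $|x_i-\rho|$.

\begin{corollary}[Estimate from a given state]\label{co:state}
For all $x\in\rX$ and $t\ge 0$,
\begin{eqnarray*}
\frac{\left\|e^{t\Delta}(x-\rho)\right\|^2}{\rho(1-\rho)} \ \le & \displaystyle\left\|\frac{\rP_t(x,\cdot)}{\pi}-1\right\|^2_{L^2_\pi} & \le \ \exp\left(\frac{\left\|e^{t\Delta}|x-\rho|\right\|^2}{\rho(1-\rho)}\right)-1.
\end{eqnarray*}
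\end{corollary}

For example, from the empty configuration, the squared distance lies between $q$ and $e^q-1$, where $q=\frac{\rho}{1-\rho}\|\zz(t)\|^2$. At low density, this is much smaller than the uniform bound (\ref{main:UB}).

\section{Measures with dominated moments}
\label{sec:dom}

This section involves no dynamics. We bound the distance between $\pi$ and any measure whose centered moments are controlled by products.

\subsection{Framework}

Interchanging particles and holes turns $\rho$ into $1-\rho$ and does not affect $\Delta$. We may therefore assume from now on that $\rho\le 1/2$, so that $\rho_\star=\rho$ and $x_\star={\bf 1}$. For $i\in V$ and $S\subseteq V$, set
\begin{eqnarray*}
\sigma_i(x)\ :=\ \frac{x_i-\rho}{1-\rho}, & \qquad \displaystyle\sigma_S\ :=\ \prod_{i\in S}\sigma_i,\qquad & v\ :=\ \frac{\rho}{1-\rho}\ \in\ [\rho,1],
\end{eqnarray*}
empty products being equal to $1$. Note that $|\sigma_i|\le 1$ and $\sigma_i(x_\star)=1$. Under $\pi$, the $\sigma_i$ are independent, with mean $0$ and variance $v$. Hence the $2^{|V|}$ functions $v^{-|S|/2}\sigma_S$ form an orthonormal basis of $L^2_\pi$.

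We say that a probability measure $\mu$ on $\rX$ is \emph{dominated} by a vector $a\in\dR_+^V$ if
\begin{eqnarray*}
\forall S\subseteq V,\qquad |\mu(\sigma_S)| & \le & \prod_{i\in S}a_i.
\end{eqnarray*}

\subsection{Upper bound}

\begin{lemma}[Upper bound under domination]\label{lm:UB}
If $\mu$ is dominated by $a$, then
\begin{eqnarray*}
\left\|\frac{\mu}{\pi}-1\right\|^2_{L^2_\pi} & \le & \exp\left(\frac{\|a\|^2}{v}\right)-1.
\end{eqnarray*}
\end{lemma}

\begin{proof}
The scalar product of $\mu/\pi$ with $\sigma_S$ in $L^2_\pi$ is $\mu(\sigma_S)$. By Parseval's identity,
\begin{eqnarray}
\label{parseval}
\left\|\frac{\mu}{\pi}-1\right\|^2_{L^2_\pi} & = & \sum_{S\ne\emptyset}\frac{\mu(\sigma_S)^2}{v^{|S|}}\ \le\ \prod_{i\in V}\left(1+\frac{a_i^2}{v}\right)-1,
\end{eqnarray}
and we conclude with $1+u\le e^u$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}[Lower bound under domination]\label{lm:LB}
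If $\mu$ is dominated by $a$ and $\mu(\sigma_i)=a_i$ for all $i\in V$, then
\begin{eqnarray*}
\|\mu-\pi\|_{\textsc{tv}} & \ge & \frac{\|a\|^2}{4+\|a\|^2}.
\end{eqnarray*}
\end{lemma}

\begin{proof}
We may assume that $s:=\|a\|^2$ is positive. The function $f:=\sum_i a_i\sigma_i$ satisfies $\pi(f)=0$, $\pi(f^2)=vs\le s$ and $\mu(f)=s$. Moreover, $\sigma_i^2\le 1$ and domination give
\begin{eqnarray*}
\mu(f^2) & \le & \sum_{i}a_i^2+\sum_{i\ne j}a_i^2a_j^2\ \le\ s+s^2.
\end{eqnarray*}
Thus $g:=f-s/2$ has second moment at most $s+s^2/4$ under both $\mu$ and $\pi$. By the Cauchy--Schwarz inequality and $|\mu-\pi|\le\mu+\pi$,
\[
s^2\ =\ \left(\mu(g)-\pi(g)\right)^2\ \le\ 2\|\mu-\pi\|_{\textsc{tv}}\left(\mu(g^2)+\pi(g^2)\right)\ \le\ s(4+s)\,\|\mu-\pi\|_{\textsc{tv}}.\qedhere
\]
\end{proof}

\section{Application to the dynamics}
\label{sec:app}

It remains to show that $\rP_t(x,\cdot)$ is dominated by $\zz(t)$. We check that its moments solve a linear equation, of which the products of survival probabilities form a super-solution. We abbreviate $S\setminus\{i\}$ to $S-i$ and $S\cup\{j\}$ to $S+j$.

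\subsection{Evolution of the moments}

Let $\rA$ be the matrix acting on vectors $u=(u_S)_{S\subseteq V}$ by
\begin{eqnarray}
\label{def:A}
(\rA u)_S & := & \sum_{i\in S}\left(\sum_{j\notin S}c(i,j)\left(u_{S-i+j}-u_S\right)-\kappa(i)u_S\right).
\end{eqnarray}

\begin{lemma}[Moment equation]\label{lm:moments}
For any initial law $\mu$, the moments $m_S(t):=(\mu\rP_t)(\sigma_S)$ solve $m'=\rA m$. In particular, $(\mu\rP_t)(\sigma_i)$ is the $i$-th entry of the vector $e^{t\Delta}\left(\mu(\sigma_j)\right)_{j\in V}$.
\end{lemma}

\begin{proof}
An exchange between $i\in S$ and $j\notin S$ turns $\sigma_S$ into $\sigma_{S-i+j}$. Resampling a vertex $i\in S$ gives $\sigma_S$ mean zero. All other moves leave $\sigma_S$ unchanged. Hence $\rL\sigma_S=(\rA\sigma)_S$, and so $m_S'(t)=(\mu\rP_t)(\rL\sigma_S)=(\rA m(t))_S$. On singletons, (\ref{def:A}) reduces to (\ref{def:Delta}).
\end{proof}

\subsection{Comparison with products}

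\begin{lemma}[Propagation of domination]\label{lm:prop}
If $\mu$ is dominated by $a$, then $\mu\rP_t$ is dominated by $a(t):=e^{t\Delta}a$ for all $t\ge 0$.
\end{lemma}

\begin{proof}
The matrices $\Delta$ and $\rA$ become entrywise non-negative after adding a large multiple of the identity, so $e^{t\Delta}$ and $e^{t\rA}$ have non-negative entries. In particular, $a(t)\in\dR_+^V$. Set $p_S(t):=\prod_{i\in S}a_i(t)$. Omitting $t$ from the notation, the product rule reads
\begin{eqnarray*}
p_S' & = & \sum_{i\in S}p_{S-i}\left(\sum_{j\in V}c(i,j)(a_j-a_i)-\kappa(i)a_i\right).
\end{eqnarray*}
The terms with $j\notin S$ and the terms in $\kappa$ add up to $(\rA p)_S$. Among the remaining terms, we group $(i,j)$ with $(j,i)$, using $p_{S-i}=a_j\,p_{S-i-j}$ and $p_{S-j}=a_i\,p_{S-i-j}$. This gives $p'=\rA p+r$, where
\begin{eqnarray*}
r_S & := & \sum_{\{i,j\}\subseteq S}c(i,j)\,(a_i-a_j)^2\,p_{S-i-j}\ \ge\ 0.
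\end{eqnarray*}
Since $m'=\rA m$ by Lemma \ref{lm:moments}, variation of constants yields, for either choice of sign,
\begin{eqnarray*}
p(t)\pm m(t) & = & e^{t\rA}\left(p(0)\pm m(0)\right)+\int_0^te^{(t-s)\rA}\,r(s)\,\dd s.
\end{eqnarray*}
By assumption $p(0)\pm m(0)\ge 0$, so the right-hand side is non-negative. Thus $|m_S(t)|\le p_S(t)$ for every $S\subseteq V$.
\end{proof}

\begin{remark}[Relation to negative dependence]
Starting from $x_\star$, the moment $m_S(t)$ equals the probability that $S$ is contained in the random set of step {\rm(i)}. Lemma \ref{lm:prop} therefore includes the correlation inequality that drives the proof in \cite{Salez}. The saving comes from proving it directly for the signed moments, which are the quantities that enter (\ref{parseval}).
\end{remark}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $|\sigma_i|\le 1$, every initial law is dominated by $\bf 1$. By Lemma \ref{lm:prop}, $\rP_t(x,\cdot)$ is dominated by $\zz(t)$ for every $x\in\rX$, and Lemma \ref{lm:UB} gives (\ref{main:UB}) because $v\ge\rho_\star$. Since $\sigma_i(x_\star)=1$ for all $i$, Lemma \ref{lm:moments} shows that $\sigma_i$ has mean $\zz_i(t)$ under $\rP_t(x_\star,\cdot)$. Lemma \ref{lm:LB} then gives (\ref{main:LB}).
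\end{proof}

\begin{proof}[Proof of Corollary \ref{co:state}]
The Dirac mass at $x$ is dominated by $|x-\rho|/(1-\rho)$, and $(1-\rho)^2v=\rho(1-\rho)$. The upper bound thus follows from Lemmas \ref{lm:prop} and \ref{lm:UB}. For the lower bound, keep only the singletons in the sum in (\ref{parseval}), and evaluate them with Lemma \ref{lm:moments}.
\end{proof}

\end{document}
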